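# Federated Goodness-of-Fit Testing under Differential Privacy: Sharp Rates for Unequal Servers and the Value of Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Federated networks join data holders of very different sizes, who may communicate over many rounds. We determine, up to constant factors, the minimax separation rate for differentially private goodness-of-fit testing in such a network, for discrete distributions and for Hölder densities. The number of servers, their sample sizes and their privacy levels $\epsilon_j\le1$ are arbitrary. We obtain one rate for fully interactive protocols and another for one-shot protocols with shared randomness. The rates coincide for identical servers. For unequal servers, interaction can give a polynomial improvement, and two stages always achieve all of it. The optimal tests use only Laplace noise and satisfy pure differential privacy. The lower bounds, which also allow polynomially small $\delta_j$, follow from a bound on the Laplacian of the power function of an arbitrary private protocol.

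## 1. Introduction

Hospitals, registries and personal devices often hold samples from a common population that they cannot pool. Under federated differential privacy (DP), each holder protects every individual in its sample against all other participants. A basic task for such a network is to test whether the population follows a hypothesized distribution.

Cai, Chakraborty and Vuursteen [11] analyzed this task in the white-noise model. They found the separation rate, up to logarithmic factors, for identical servers that each send a single message, and they named strongly heterogeneous servers as a direction for further work. Three questions remain. What is the rate when the data are actual draws from a distribution? How should unequal servers be combined? Does it help if servers can respond to one another? We answer the three questions together.

### 1.1 Interactive federated testing under privacy constraints

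There are $m$ servers. Server $j$ holds $n_j$ i.i.d. observations and a private random seed, and a further seed $U$ is shared by all. The samples and the seeds are independent.

In an *interactive protocol*, the servers post messages on a public board. The board and $U$ determine who posts next and when the protocol ends. A message may depend on the board, on $U$, and on its author's data and seed. The number of messages is almost surely finite but otherwise unrestricted, and observations may be reused. The final board is the transcript $Y$, and the decision is $T=T(Y,U)\in\{0,1\}$. A protocol is *one-shot* if each server posts one message without reading the board.

**Definition 1.** Let $\epsilon_j\in(0,1]$ and $\delta_j\ge0$. A protocol is *private* if
$$\mathbb P(Y\in A\mid X=x,U=u)\le e^{\epsilon_j}\,\mathbb P(Y\in A\mid X=x',U=u)+\delta_j$$
for all $A$, $u$ and $j$, and all data sets $x,x'$ that differ in one observation of server $j$.

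We write $\mathscr T_{\rm INT}$ for the private interactive protocols and $\mathscr T_{\rm SHR}$ for the private one-shot protocols. The symbol $\bullet$ stands for either INT or SHR.

### 1.2 Problem formulation

In the *discrete problem*, the observations have law $p$ on $[k]$, with $k\ge2$. The null hypothesis is the uniform law $p_0$, and the alternative is
$$H_\rho=\{p:\|p-p_0\|_1\ge\rho\}.$$

In the *density problem*, they have density $f$ on $[0,1]^d$. The null hypothesis is $f\equiv1$, and the alternative is
$$H_\rho=\{f:\|f-1\|_1\ge\rho,\ \|f-1\|_{C^s}\le R\}.$$
Here $s,R>0$. The Hölder norm controls the derivatives up to order $\lceil s\rceil-1$, and the $(s-\lceil s\rceil+1)$-Hölder constants of the highest ones.

In both problems the risk is
$$\mathcal R(H_\rho,T)=\mathbb P_0(T=1)+\sup_{H_\rho}\mathbb P(T=0).$$

### 1.3 Main results and contribution

Each server enters the rate through three numbers:
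$$a_j=n_j\wedge n_j^2\epsilon_j^2,\qquad K_j=(1\vee n_j\epsilon_j^2)\wedge k,\qquad b_j=\mathbb 1\{n_j\ge2\}\,\big(kn_ja_j\wedge n_j^4\epsilon_j^2\big).$$
Roughly, the server can report the mean of a bounded function with variance $1/a_j$, and it can afford $K_j$ such reports. The number $b_j$ measures what it can report about coincidences within its own sample. Set
$$Q_{\rm INT}=\sum_{j,l=1}^ma_ja_l(K_j\vee K_l),\qquad Q_{\rm SHR}=\sum_{j,l=1}^ma_ja_l(K_j\wedge K_l),\tag{1}$$
$$\Lambda_\bullet(\rho,k)=\frac{\rho^4Q_\bullet}{k^2}+\sum_{j=1}^m\Big(\frac{\rho^4b_j}{k^2}\wedge\rho^2a_j\Big).\tag{2}$$

We prove that the detection boundary is $\Lambda_\bullet(\rho,k)\asymp1$. For densities the same holds with $k\asymp\rho^{-d/s}$. Thus **the whole effect of interaction is to replace the minimum in (1) by a maximum.** There are three main consequences.

- For identical servers, no amount of interaction improves the rate obtained with shared randomness.
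- For unequal servers, interaction can reduce the separation rate by a factor of order $k^{1/8}$, and never by more.
- For identical servers and densities on $[0,1]$, the shared-randomness rate formula of [11] is correct when $s\ge1/2$, with no logarithmic loss. For every $s<1/2$ it fails by a polynomial factor in some regimes.

### 1.4 Related work

The two extreme networks have been studied extensively. For one server, Acharya, Sun and Zhang [4] found the discrete rate, and Kim [21] found the rate for smooth two-sample testing. For one observation per server, the one-shot rate is given in [1], and [3, 5, 9] give lower bounds for sequential protocols, in which each user speaks once.

Between the extremes, the closest work is [11]. Its lower bound uses a Gaussian Brascamp–Lieb inequality and the independence of the messages. Vuursteen [23] transferred Gaussian rates to the multinomial model when $mk\log k=o(\sqrt n)$, with each server's whole sample as the unit of privacy. That unit is also studied in [14].

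Unequal privacy levels are treated for regression in [12] and for two-sample testing in [15]. Beimel et al. [8] studied a trusted curator combined with local users. They constructed tasks that require interaction, and showed that the combination brings no significant benefit for testing two simple hypotheses. Corollary 2 shows a polynomial benefit for goodness-of-fit. Individual techniques are credited where they are used.

### 1.5 Organization and notation

Section 2 states the rates, Section 3 constructs the tests and Section 4 presents the lower bound. Complete proofs are in the supplement that follows the references.

Constants in $\lesssim$ and $\asymp$ are universal, except that in the density problem they may depend on $s,d,R$. We write $|\cdot|$ for the Euclidean norm and $\Delta=p-p_0$. We also set
$$t_j=a_jK_j=n_j^2\epsilon_j^2\wedge n_jk,\qquad \bar a=\sum_ja_j,\qquad\bar t=\sum_jt_j.$$
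Since $1\le K_j\le k$,
$$\bar a\le\bar t\le k\bar a,\qquad \bar a\bar t\le Q_{\rm INT}\le2\bar a\bar t,\qquad Q_{\rm SHR}\ge\bar a^2\vee(\bar t^{\,2}/k).\tag{3}$$

## 2. Minimax separation rates under federated privacy

### 2.1 Discrete distributions

Let $\rho_\bullet$ be the unique solution of $\Lambda_\bullet(\rho,k)=1$.

**Theorem 1.** *For every $\gamma\in(0,1)$ there are $c_\gamma,C_\gamma>0$ such that the following hold for all $k$, $m$, $(n_j)$ and $(\epsilon_j)$, and for both protocol classes.*

*(i) If $\rho\ge C_\gamma\rho_\bullet$, some $T\in\mathscr T_\bullet$ with all $\delta_j=0$ has $\mathcal R(H_\rho,T)\le\gamma$. In the interactive case it uses at most two stages, at most one message per server, and no shared randomness.*

*(ii) If $\rho\le c_\gamma(\rho_\bullet\wedge1)$ and*
$$\delta_j\le\frac{\epsilon_j^2}{k^2\max_ln_l}\quad\text{for all }j,\tag{4}$$
*then every $T\in\mathscr T_\bullet$ has $\mathcal R(H_\rho,T)\ge1-\gamma$.*

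Part (i) extends to every null law on $[k]$. Goldreich [18] gives a randomized map from $[k]$ to $[6k]$ that makes the null uniform and retains a third of the distance to it. Each server can apply this map to each observation.

**Corollary 1.** *If $n_j=n$ and $\epsilon_j=\epsilon$ for all $j$, then $\rho_{\rm INT}=\rho_{\rm SHR}$. With both sides truncated at $1$,*
$$\rho_\bullet^2\asymp\Big(\frac{\sqrt k}{mn}+\frac{k}{mn^{3/2}\epsilon}+\frac{k}{mn^2\epsilon^2}\Big)\wedge\Big(\frac{\sqrt k}{\sqrt m\,n}+\frac{\sqrt k}{\sqrt m\,n^{3/2}\epsilon}+\frac{k}{\sqrt m\,n^2\epsilon}+\frac1{mn^2\epsilon^2}\Big).$$

For $m=1$ this is the central rate of [4]. For $n=1$ it is the local rate $k/(m\epsilon^2)$.

**Corollary 2.** *For every network, $\rho_{\rm INT}\le\rho_{\rm SHR}\lesssim k^{1/8}\rho_{\rm INT}$. The factor $k^{1/8}$ is attained. If one server has $n\ge k$ observations, $\lceil n\sqrt k\rceil$ further servers have one each, and all $\epsilon_j=1$, then*
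$$\rho_{\rm SHR}^2\asymp k^{1/2}/n,\qquad\rho_{\rm INT}^2\asymp k^{1/4}/n.$$

In this example, the best one-shot test does no better than the large server alone, or the small servers alone. With interaction, the large server proposes a direction of departure from the null, and the small servers measure the departure in that direction.

### 2.2 Smooth densities

Formula (2) makes sense for real $k\ge2$. Put $k(\rho)=2\vee\rho^{-d/s}$, and let $\rho_{\bullet,s}$ be the unique solution of $\Lambda_\bullet(\rho,k(\rho))=1$.

**Theorem 2.** *Theorem 1 holds for the density problem, with $\rho_{\bullet,s}$ in place of $\rho_\bullet$ and with $k=k(\rho_{\bullet,s})$ in (4). The constants depend only on $\gamma,s,d,R$.*

**Corollary 3.** *For identical servers, with both sides truncated at $1$,*
$$\begin{aligned}\rho_{\bullet,s}^2\asymp{}&\Big((mn)^{-\frac{4s}{4s+d}}+(mn^{3/2}\epsilon)^{-\frac{2s}{2s+d}}+(mn^2\epsilon^2)^{-\frac{2s}{2s+d}}\Big)\\&\wedge\Big((\sqrt m\,n)^{-\frac{4s}{4s+d}}+(\sqrt m\,n^{3/2}\epsilon)^{-\frac{4s}{4s+d}}+\underline{(\sqrt m\,n^2\epsilon)^{-\frac{2s}{2s+d}}}+(mn^2\epsilon^2)^{-1}\Big).\end{aligned}$$
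*The underlined term can be deleted, uniformly in $m,n,\epsilon$, if and only if $s\ge d/2$.*

For $d=1$, the other six terms are the six shared-randomness regimes of [11]. The underlined term has no white-noise counterpart. It arises when a server has fewer observations than there are cells at the relevant resolution. For $m=1$ it appears in [21], where it is active only for $s<d/4$.

## 3. Optimal private testing procedures

We use three procedures. The first attains the sum in (2). The second and third attain the term containing $Q_\bullet$, under the condition
$$\sum_ja_jt_j\le Q_\bullet/64.\tag{5}$$
Section C shows that these cases are exhaustive. We assume $\rho\le2$, since otherwise $H_\rho$ is empty.

Privacy always follows from the Laplace mechanism [17]: adding independent $\mathrm{Lap}(b/\epsilon)$ noise to the coordinates of a statistic with $\ell_1$-sensitivity $b$ gives $(\epsilon,0)$-DP.

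### 3.1 Procedure I: combining local coincidence counts

Only servers with $n_j\ge2$ take part. Let $N^{(j)}_x$ be the count of symbol $x$ on server $j$, and put
$$\kappa_j=\lceil n_j/k\rceil,\qquad G_j=\sum_{x=1}^k\big(N_x^{(j)}-\kappa_j\big)_+.$$
This variant of the empirical distance statistic of [4, 16] has sensitivity at most one. The server posts $Y_j=G_j-\mathbb E_0G_j+\mathrm{Lap}(1/\epsilon_j)$. With a small universal $c>0$, define
$$\nu_j=c\,\frac{n_j^2}{k}\Big(\frac{\rho^2}{\sqrt{\kappa_j}}\wedge\frac\rho{\kappa_j}\Big),\qquad\sigma_j^2=\Big(n_j\wedge\frac{n_j^2}k\Big)+\frac2{\epsilon_j^2}.$$
The test rejects if $\sum_j\nu_jY_j/\sigma_j^2>\frac12\sum_j\nu_j^2/\sigma_j^2$.

**Lemma 1.** *Procedure I has risk $\lesssim\Lambda_{\rm loc}^{-1/2}$, where $\Lambda_{\rm loc}$ is the sum over $j$ in (2).*

### 3.2 Procedure II: a two-stage interactive strategy

Split the servers into groups $A$ and $B$ such that
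$$\sum_{j\in A}t_j\ge\bar t/4,\qquad\sum_{j\in B}a_j\ge\bar a/4.\tag{6}$$

Each $j\in A$ posts its empirical frequencies, with $\mathrm{Lap}(2/(n_j\epsilon_j))$ noise in every coordinate. Let $Z$ be the average of these vectors with weights proportional to $t_j$. Put $\sigma=(\sum_At_j)^{-1/2}$, and let $v(x)$ be $(Z_x-1/k)/(8\sigma)$ clipped to $[-1,1]$.

Each $j\in B$ then posts
$$\frac1{n_j}\sum_iv(X_i^{(j)})-\langle v,p_0\rangle+\mathrm{Lap}\big(2/(n_j\epsilon_j)\big).$$
Let $L=\rho^4Q_{\rm INT}/k^2$. The test rejects if the average of these messages, with weights proportional to $a_j$, exceeds $L^{1/8}\bar a^{-1/2}$. For local privacy, the idea of querying a preliminary estimate appears in [9, 10].

**Lemma 2.** *Under (5) with $\bullet={\rm INT}$, a split satisfying (6) exists, and Procedure II has risk $\lesssim L^{-1/4}$.*

### 3.3 Procedure III: a one-shot strategy with nested hashing

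This is a nested version of domain compression [2]. Put $r_j=1\vee\lfloor\log_2K_j\rfloor$, and let $\mathcal S_j$ be the family of nonempty subsets of $[r_j]$. The shared seed gives each symbol $x$ an independent uniform string $h(x)\in\{\pm1\}^{\max_jr_j}$. Write $\chi_S(x)=\prod_{r\in S}h_r(x)$.

Fix an integer $J\ge1$. Server $j$ maps each observation to the first $r_j$ bits of its string. It posts the resulting $2^{r_j}$ frequencies with $\mathrm{Lap}(2J/(n_j\epsilon_j))$ noise. Taking signed sums of these frequencies gives
$$Z_{j,S}=\frac1{n_j}\sum_i\chi_S(X_i^{(j)})-\langle\chi_S,p_0\rangle+\text{noise},\qquad S\in\mathcal S_j.$$
Set $Z_{j,S}=0$ for all other $S$, and put $V=\sum_{j\ne l}a_ja_l\langle Z_j,Z_l\rangle$.

The construction is run $J$ times in parallel on the same data, with independent strings and noise. Each run spends $\epsilon_j/J$ of server $j$'s budget. The test rejects if $V>Q_{\rm SHR}\,\rho^2/(32k)$ in some run.

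**Lemma 3.** *Under (5) with $\bullet={\rm SHR}$, Procedure III has risk at most $(11/12)^J+CJ^5L^{-1/4}$, where $L=\rho^4Q_{\rm SHR}/k^2$.*

## 4. The minimax lower bound

Let $k'=\lfloor k/2\rfloor$. On $\Omega=[k']\times\{\pm1\}$, consider the family of Paninski [22],
$$q_\theta(x,z)=\frac{1+z\theta_x}{2k'},\qquad\theta\in[-\tfrac12,\tfrac12]^{k'}.$$
The lower bounds in Theorems 1 and 2 both follow from the next result.

**Theorem 3.** *Let $T\in\mathscr T_\bullet$ be a protocol for observations in $\Omega$, and assume (4). Let $F(\theta)$ be its rejection probability under $q_\theta$, and let $\xi$ be uniform on $[-1,1]^{k'}$. Then, for $0<r\le1/2$,*
$$|\mathbb EF(r\xi)-F(0)|\lesssim\Lambda_\bullet(r,k)^{1/2}.$$

We differentiate $\mathbb EF(r\xi)$ in $r$. The derivative is an average of weighted Laplacians of $F$, each evaluated at a fixed parameter, where the servers' data are independent. The proof has five steps.

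**Step 1.** The samples remain independent given the transcript. This is the rectangle property of communication protocols, used for Fisher information in [7]. Privacy lets us replace one observation by an independent copy, as in the score attack [13].

**Step 2.** We bound what the transcript reveals about the score of one server, and about the outer product of that score with itself.

**Step 3.** We show that the transcript cannot reduce the expected overlap of two servers' posterior score covariances by more than a constant times $a_ja_l(K_j\vee K_l)$. This is the main new estimate, and it does not depend on the number of rounds.

**Step 4.** This limits how closely the posterior mean scores of different servers can be aligned. The conclusion is analogous to the two-party correlation bound of [19], which concerns communication constraints and is proved with mutual information.

**Step 5.** Integration by parts converts these local estimates into Theorem 3.

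## 5. Discussion

Formula (2) covers the central, local, hybrid and federated models at once. It also shows when a second stage is worthwhile: interaction can improve the rate only if the numbers $K_j$ are of different orders.

Several problems are not settled here. We do not treat one-shot protocols without shared randomness, privacy levels above one, or the cost of adapting to unknown $s$. Condition (4) can be stronger than the condition on $\delta$ in [11], and we have not optimized it. Finally, the lower bounds concern the uniform null, and particular nonuniform nulls may be easier.

## References

[1] J. Acharya, C. Canonne, C. Freitag, Z. Sun, H. Tyagi. Inference under information constraints III: Local privacy constraints. *IEEE J. Sel. Areas Inf. Theory*, 2021.

[2] J. Acharya, C. Canonne, Y. Han, Z. Sun, H. Tyagi. Domain compression and its application to randomness-optimal distributed goodness-of-fit. *COLT*, 2020.

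[3] J. Acharya, C. Canonne, Y. Liu, Z. Sun, H. Tyagi. Interactive inference under information constraints. *IEEE Trans. Inf. Theory*, 2022.

[4] J. Acharya, Z. Sun, H. Zhang. Differentially private testing of identity and closeness of discrete distributions. *NeurIPS*, 2018.

[5] K. Amin, M. Joseph, J. Mao. Pan-private uniformity testing. *COLT*, 2020.

[6] E. Arias-Castro, B. Pelletier, V. Saligrama. Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. *J. Nonparametr. Stat.*, 2018.

[7] L. Barnes, Y. Han, A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. *JMLR*, 2020.

[8] A. Beimel, A. Korolova, K. Nissim, O. Sheffet, U. Stemmer. The power of synergy in differential privacy: Combining a small curator with local randomizers. arXiv:1912.08951.

[9] T. Berrett, C. Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. *NeurIPS*, 2020.

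[10] C. Butucea, A. Rohde, L. Steinberger. Interactive versus noninteractive locally differentially private estimation: Two elbows for the quadratic functional. *Ann. Statist.*, 2023.

[11] T. T. Cai, A. Chakraborty, L. Vuursteen. Federated nonparametric hypothesis testing with differential privacy constraints: Optimal rates and adaptive tests. arXiv:2406.06749.

[12] T. T. Cai, A. Chakraborty, L. Vuursteen. Optimal federated learning for nonparametric regression with heterogeneous distributed differential privacy constraints. arXiv:2406.06755.

[13] T. T. Cai, Y. Wang, L. Zhang. Score attack: A lower bound technique for optimal differentially private learning. arXiv:2303.07152.

[14] C. Canonne, A. Gentle, V. Singhal. Uniformity testing under user-level local privacy. *ITCS*, 2026.

[15] C. Canonne, Y. Sun. Private distribution testing with heterogeneous constraints: Your epsilon might not be mine. arXiv:2309.06068.

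[16] I. Diakonikolas, T. Gouleakis, J. Peebles, E. Price. Sample-optimal identity testing with high probability. *ICALP*, 2018.

[17] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC*, 2006.

[18] O. Goldreich. The uniform distribution is complete with respect to testing identity to a fixed distribution. *ECCC*, 2016.

[19] U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz. Communication complexity of estimating correlations. *STOC*, 2019.

[20] K. Joag-Dev, F. Proschan. Negative association of random variables with applications. *Ann. Statist.*, 1983.

[21] I. Kim. Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974.

[22] L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inf. Theory*, 2008.

[23] L. Vuursteen. Optimal private and communication constraint distributed goodness-of-fit testing for discrete distributions in the large sample regime. *NeurIPS*, 2024.

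---

# Supplementary Material

## A. Proof of the lower bound, Theorem 3

It suffices to prove the bound for each value of $U$, so we fix one. In Steps 1–4, the observations are independent and are identically distributed within each server. Their law may vary between servers.

### A.1 Step 1: Conditional independence and replacement

Regard each private seed as part of its server's input. The inputs are initially independent. Given the board, a new message is a function of one input, so conditioning on it changes only that input's factor in the joint law. By induction on the number of messages, the samples are independent given $Y$. Hence, if $g$ and $g'$ depend on the data of disjoint sets of servers,
$$\mathbb E\big[\mathbb E(g\mid Y)\,\mathbb E(g'\mid Y)\big]=\mathbb Eg\;\mathbb Eg'.\tag{S.1}$$

Next, let $X_i$ be an observation of server $j$. Let $X_{-i}$ denote all other observations, and let $X_i'$ be a copy of $X_i$ independent of everything else. For bounded $g=g(Y,X_{-i},X_i)$, write $\tilde g=g(Y,X_{-i},X_i')$. Then
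$$\mathbb Eg\le\mathbb E\tilde g+2\epsilon_j\,\mathbb E|\tilde g|+2\delta_j\sup|g|.\tag{S.2}$$

To prove this, condition on $X_{-i}$. Let $P_x$ be the law of $Y$ given $X_i=x$, and let $\bar P$ be its average over $x$. Privacy gives $P_x\le e^{\epsilon_j}\bar P+\delta_j$ and $P_x\ge e^{-\epsilon_j}\bar P-\delta_j$ on every event. Apply these to the level sets of $g_+$ and $g_-$ respectively, integrate, and use $1-e^{-\epsilon}\le e^\epsilon-1\le2\epsilon$.

### A.2 Step 2: Information about one server

Give each server a *feature map* $\phi:\Omega\to\mathbb R^q$, where $q\le k$. We require that, for an observation $X$ of that server,
$$\mathbb E\phi(X)=0,\qquad\mathbb E\phi(X)\phi(X)^\top\preceq I,\qquad|\phi|^2\le k,\qquad\sup_{\omega\in\Omega}\mathbb E|\langle\phi(X),\phi(\omega)\rangle|\le2.\tag{S.3}$$
In this step we drop the server index. Write $\phi_i=\phi(X_i)$, $S=\sum_i\phi_i$ and $S_{-i}=S-\phi_i$. Define
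$$u=\mathbb E(S\mid Y),\qquad D=\mathbb E\Big(\sum_i\phi_i\phi_i^\top\Bigm|Y\Big),\qquad W=\mathbb E\Big(\sum_{i\ne i'}\phi_i\phi_{i'}^\top\Bigm|Y\Big).$$
Then $\Sigma:=\operatorname{Cov}(S\mid Y)=D+W-uu^\top$. Let $\Gamma=(D-3nI)_+$, where functions of symmetric matrices act on the eigenvalues.

Let $\psi(w)=w^2/2$ for $|w|\le1$ and $\psi(w)=|w|-1/2$ otherwise. For symmetric $M$, put
$$\Psi(M)=\operatorname{Tr}\psi(M)=\max_{B=B^\top,\ \|B\|\le1}\big\{\operatorname{Tr}(BM)-\tfrac12\operatorname{Tr}B^2\big\}.$$
The second expression shows that $\Psi$ is $1$-Lipschitz in the nuclear norm.

**Lemma 4.** *Under (4) and (S.3):*

*(a) $\mathbb Euu^\top\preceq nI$ and $\mathbb E|u|^2\lesssim n^2\epsilon^2\wedge nq$;*

*(b) $\mathbb E(\operatorname{Tr}W)^2\lesssim b$;*

*(c) $\mathbb E\operatorname{Tr}\Gamma\le2\delta nk$;*

*(d) $\mathbb E\Psi(W/n)\lesssim n\epsilon^2$.*

*Proof.* We use repeatedly that $y\lesssim\sqrt{yz}+z$ implies $y\lesssim z$.

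(a) The first claim is Jensen's inequality, and it gives $\mathbb E|u|^2\le nq$. Apply (S.2) to $g=\langle u,\phi_i\rangle$. Here $\mathbb E\tilde g=0$ and $|g|\le nk$. Summing over $i$ gives
$$\mathbb E|u|^2\le2n\epsilon(\mathbb E|u|^2)^{1/2}+2\delta n^2k.$$
Since $\delta k\le\epsilon^2$, the claim follows.

(b) If $n=1$, then $W=0$. Otherwise let $G=\operatorname{Tr}W$. By Jensen's inequality,
$$\mathbb EG^2\le\mathbb E\Big(\sum_{i\ne i'}\langle\phi_i,\phi_{i'}\rangle\Big)^2\le2n^2k.$$
Now apply (S.2) to $g=G\langle\phi_i,S_{-i}\rangle$, for which $\mathbb E\tilde g=0$ and $|g|\le n^3k^2$. By (S.3), the average of $|\langle\phi(X_i'),S_{-i}\rangle|$ over $X_i'$ is at most $|S_{-i}|\wedge2n$. Also $\mathbb E|S_{-i}|^2\le nk$. Therefore
$$\mathbb EG^2\le2n\epsilon\,(\mathbb EG^2)^{1/2}(nk\wedge4n^2)^{1/2}+2\delta n^4k^2.$$
By (4), the last term is at most $2n^3\epsilon^2$. Altogether,
$$\mathbb EG^2\lesssim n^2k\wedge n^3\epsilon^2k\wedge n^4\epsilon^2=b.$$

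(c) Let $\Pi$ be the projection onto the range of $\Gamma$. Applying (S.2) to $g=\phi_i^\top\Pi\phi_i$ and summing gives
$$\mathbb E\operatorname{Tr}(\Pi D)\le3n\,\mathbb E\operatorname{Tr}\Pi+2\delta nk.$$
The claim follows because $\operatorname{Tr}\Gamma=\operatorname{Tr}(\Pi D)-3n\operatorname{Tr}\Pi$.

(d) Assume $n\ge2$. Let $B$ be $W/n$ with its eigenvalues clipped to $[-1,1]$, and let $H=\operatorname{Tr}(BW)$. Comparing eigenvalues shows that
$$n\Psi(W/n)\le H,\qquad n\operatorname{Tr}B^2\le H,\qquad\operatorname{Tr}(B^2W)\le H.$$
Apply (S.2) to $g=\phi_i^\top BS_{-i}$, sum over $i$, and use Cauchy–Schwarz:
$$\mathbb EH\le2\epsilon\Big(n\sum_i\mathbb E|BS_{-i}|^2\Big)^{1/2}+2\delta n^2k.$$
We have $\sum_i\mathbb E(S_{-i}S_{-i}^\top\mid Y)=(n-1)D+(n-2)W$ and $D\preceq3nI+\Gamma$. Hence
$$\sum_i\mathbb E|BS_{-i}|^2\le n\,(4\,\mathbb EH+\mathbb E\operatorname{Tr}\Gamma).$$
With (c) and (4), this yields $\mathbb EH\lesssim n\epsilon(\mathbb EH)^{1/2}+n^2\epsilon^2$. Thus $\mathbb EH\lesssim n^2\epsilon^2$. ∎

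### A.3 Step 3: The overlap of two posterior covariances

Call server $j$ *large* if $n_j\epsilon_j^2>1$, and *small* otherwise. Large servers have $a_j=n_j$, and small servers have $t_j=a_j$.

**Lemma 5.** *For distinct large servers $j$ and $l$,*
$$\mathcal D_{jl}:=\mathbb E\operatorname{Tr}(D_jD_l)-\mathbb E\operatorname{Tr}(\Sigma_j\Sigma_l)\lesssim n_jn_l(K_j\vee K_l).$$

*Proof.* By (S.1), $\mathbb E\operatorname{Tr}(D_jD_l)\le n_jn_lk$, and $\operatorname{Tr}(\Sigma_j\Sigma_l)\ge0$. This settles the case $K_j\vee K_l=k$. Assume from now on that $K=n\epsilon^2$ for both servers.

Put $O_j=\Sigma_j-D_j=W_j-u_ju_j^\top$. Since $\mathbb EW_l=0$, (S.1) gives $\mathbb E\operatorname{Tr}(D_jW_l)=0$, and likewise with $j$ and $l$ exchanged. Therefore
$$\mathcal D_{jl}=\mathbb E\big[u_l^\top D_ju_l+u_j^\top D_lu_j-\operatorname{Tr}(O_jO_l)\big].\tag{S.4}$$
By Lemma 4(c) and (4),
$$kn_l^2\,\mathbb E\operatorname{Tr}\Gamma_j\le2n_jn_l.\tag{S.5}$$
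Since $u_l^\top D_ju_l\le3n_j|u_l|^2+kn_l^2\operatorname{Tr}\Gamma_j$, Lemma 4(a) and (S.5) bound the first two terms in (S.4) as required.

For the third term, let $\tilde O_j=O_j+\Gamma_j=\Sigma_j-(D_j-\Gamma_j)$. Because $0\preceq D_j-\Gamma_j\preceq3n_jI$ and $\Sigma_j\succeq0$,
$$\tilde O_j\succeq-3n_jI,\qquad O_j\preceq\tilde O_j\preceq\Sigma_j\preceq kn_j^2I.$$
Write
$$-\operatorname{Tr}(O_jO_l)=-\operatorname{Tr}(\tilde O_j\tilde O_l)+\operatorname{Tr}(\Gamma_j\tilde O_l)+\operatorname{Tr}(O_j\Gamma_l).$$
By (S.5), the last two terms have total expectation at most $4n_jn_l$.

For real $x,y\ge-3$,
$$-xy\le6\big(\psi(x)+\psi(y)\big).$$
Indeed, by symmetry only $x<0<y$ needs checking. If $y\le1$, then $|x|y\le x^2/2+y^2/2\le3\psi(x)+\psi(y)$. If $y>1$, then $|x|y\le3y\le6\psi(y)$.

The squared inner products between two orthonormal bases form a doubly stochastic matrix. Expanding the trace in the eigenbases of $\tilde O_j$ and $\tilde O_l$ therefore gives
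$$-\operatorname{Tr}(\tilde O_j\tilde O_l)\le6n_jn_l\big(\Psi(\tilde O_j/n_j)+\Psi(\tilde O_l/n_l)\big).$$
Finally, the Lipschitz property of $\Psi$ and Lemma 4 give
$$\mathbb E\Psi(\tilde O_j/n_j)\le\mathbb E\Psi(W_j/n_j)+\frac{\mathbb E|u_j|^2+\mathbb E\operatorname{Tr}\Gamma_j}{n_j}\lesssim K_j.\qquad∎$$

### A.4 Step 4: Alignment of the posterior means

**Lemma 6.** *For a protocol in $\mathscr T_\bullet$, $\ \mathbb E\big|\sum_{j\ne l}\langle u_j,u_l\rangle\big|\lesssim Q_\bullet^{1/2}$.*

*Proof.* In a one-shot protocol, the $u_j$ are independent and centered. By Lemma 4(a), the matrix $I_j=\mathbb Eu_ju_j^\top$ has norm $\lesssim a_j$ and trace $\lesssim t_j$. The second moment of the sum is thus
$$2\sum_{j\ne l}\operatorname{Tr}(I_jI_l)\lesssim\sum_{j,l}(a_jt_l\wedge a_lt_j)=Q_{\rm SHR}.$$

Now consider an interactive protocol. For a set $A$ of servers, write $u_A$, $S_A$ and $\Sigma_A$ for the sums over $A$. By (S.1), $\mathbb E|u_A|^2=\sum_{j\in A}\mathbb E|u_j|^2$.

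The pairs that contain a small server contribute
$$|u_{\rm small}|^2-\sum_{j\text{ small}}|u_j|^2+2\langle u_{\rm small},u_{\rm large}\rangle.$$
Here $\mathbb E|u_{\rm small}|^2\lesssim\bar a$ and $\mathbb E|u_{\rm large}|^2\lesssim\bar t$. The expected absolute contribution is therefore $\lesssim(\bar a\bar t)^{1/2}\le Q_{\rm INT}^{1/2}$.

Let $A$ and $B$ be disjoint sets of large servers. Conditional independence gives
$$\mathbb E\big(\langle S_A,S_B\rangle^2\mid Y\big)=\operatorname{Tr}\big((\Sigma_A+u_Au_A^\top)(\Sigma_B+u_Bu_B^\top)\big)\ge\operatorname{Tr}(\Sigma_A\Sigma_B)+\langle u_A,u_B\rangle^2.$$
Unconditional independence and (S.1) give
$$\mathbb E\langle S_A,S_B\rangle^2=\sum_{j\in A,\,l\in B}\mathbb E\operatorname{Tr}(D_jD_l).$$
By Lemma 5,
$$\mathbb E\langle u_A,u_B\rangle^2\le\sum_{j\in A,\,l\in B}\mathcal D_{jl}\lesssim Q_{\rm INT}.$$
The sum of $\langle u_j,u_l\rangle$ over distinct large servers equals four times the average of $\langle u_A,u_B\rangle$ over all bipartitions $(A,B)$ of the large servers. Jensen's inequality completes the proof. ∎

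### A.5 Step 5: Interpolating between the null and the prior

Let $\mathcal H=\{j:r^2a_j<r^4b_j/k^2\}$. Let $F_1(\theta)$ be the rejection probability when the servers in $\mathcal H$ sample from $q_0$ and the others from $q_\theta$. All rejection probabilities below are polynomials in the parameters.

*Comparing $F$ and $F_1$.* Fix $\theta\in[-r,r]^{k'}$. Let the servers in $\mathcal H$ sample from $q_{\lambda\theta}$, where $\lambda\in[0,1]$, and let the others sample from $q_\theta$. The score in $\lambda$ of an observation $(x,z)$ held in $\mathcal H$ is
$$\frac{z\theta_x}{1+\lambda z\theta_x}=2r\,\phi(x,z),$$
where $\phi$ is centered and $|\phi|\le1$. Thus (S.3) holds with $q=1$. The derivative of the rejection probability in $\lambda$ is $2r\,\mathbb E[Tu_{\mathcal H}]$. By (S.1) and Lemma 4(a),
$$|F(\theta)-F_1(\theta)|\lesssim r\Big(\sum_{j\in\mathcal H}a_j\Big)^{1/2}.\tag{S.6}$$

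*Shrinking the prior.* Put $\tau_x=(1-\xi_x^2)/2$. Integration by parts gives the Stein identity $\mathbb E\,\xi_xg(\xi)=\mathbb E\,\tau_x\partial_xg(\xi)$. Hence, for $0\le\lambda\le r$,
$$\frac{d}{d\lambda}\mathbb EF_1(\lambda\xi)=\lambda\,\mathbb E\sum_x\tau_x\,\partial_x^2F_1(\lambda\xi).\tag{S.7}$$

Fix $\xi$ and set $\theta=\lambda\xi$. Give the servers in $\mathcal H$ the zero feature map. Give the others
$$\phi(x,z)=\sqrt{k'\tau_x}\,\frac{z}{1+z\theta_x}\,e_x\in\mathbb R^{k'},$$
where $e_x$ is a coordinate vector. This map satisfies (S.3):

- It is centered, and its covariance is diagonal with entries $\tau_x/(1-\theta_x^2)\le1$.
- It satisfies $|\phi|^2\le2k'\le k$.
- Two features are orthogonal unless their labels $x$ agree, which has probability $1/k'$.

Since $q_\theta$ is affine in $\theta$, the second derivative of the likelihood contains only products of scores of distinct observations. Conditioning on $Y$ gives
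$$\sum_x\tau_x\,\partial_x^2F_1(\theta)=\frac1{k'}\,\mathbb E\Big[T\Big(\sum_{j\notin\mathcal H}\operatorname{Tr}W_j+\sum_{j\ne l}\langle u_j,u_l\rangle\Big)\Big].$$
The variables $\operatorname{Tr}W_j$ are centered, and they are uncorrelated by (S.1). By Lemmas 4(b) and 6, the last display is in absolute value
$$\lesssim\frac1k\Big(\sum_{j\notin\mathcal H}b_j+Q_\bullet\Big)^{1/2}.$$

Integrate (S.7) over $[0,r]$, note that $F_1(0)=F(0)$, and add (S.6). By the definition of $\mathcal H$, the total is $\lesssim\Lambda_\bullet(r,k)^{1/2}$. This proves Theorem 3. ∎

## B. Proofs for the testing procedures

If $y_1,\dots,y_k\ge0$ have sum at least $\rho/2$, then for every $w>0$,
$$\sum_x(y_x^2\wedge wy_x)\gtrsim(\rho^2/k)\wedge w\rho.\tag{S.8}$$
Indeed, either the entries exceeding $w$ or the remaining entries carry half of the sum. In the second case, use Cauchy–Schwarz.

### B.1 Procedure I: proof of Lemma 1

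*The mean.* Drop the server index, and let $g(y)=\mathbb E(\mathrm{Bin}(n,y)-\kappa)_+$. Differentiating twice gives
$$g''(y)=n(n-1)\,\mathbb P\big(\mathrm{Bin}(n-2,y)=\kappa-1\big)\ge0.$$
The integer $o=\kappa-1=\lfloor(n-1)/k\rfloor$ is a mode of $\mathrm{Bin}(n-2,1/k)$, whose variance is at most $\kappa$. By Chebyshev's inequality, the mass at $o$ is $\gtrsim\kappa^{-1/2}$.

Changing the success probability to $(1-\eta)/k$, with $0\le\eta\le1/(2\sqrt\kappa)$, multiplies this mass by
$$(1-\eta)^o\Big(1+\frac\eta{k-1}\Big)^{n-2-o}\ge(1-\eta)^o(1+\eta)^{o-1}\ge\frac{1-o\eta^2}2\ge\frac38.$$
The first inequality is immediate for $o=0$. For $o\ge1$ it follows from $n-2-o\ge(k-1)(o-1)$ and Bernoulli's inequality.

Thus $g''\gtrsim n^2/\sqrt\kappa$ on $[1/k-w,1/k]$, where $w=1/(2k\sqrt\kappa)$. Let $\mu=\mathbb E_pG-\mathbb E_0G$. Using $\sum_x\Delta_x=0$ and convexity,
$$\mu=\sum_x\big[g(p_x)-g(1/k)-g'(1/k)\Delta_x\big]\gtrsim\frac{n^2}{\sqrt\kappa}\sum_{x:\Delta_x<0}\big(\Delta_x^2\wedge w|\Delta_x|\big).$$
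By (S.8), $\mu\ge\nu$ on $H_\rho$ when $c$ is small enough.

*The variance.* The Efron–Stein inequality gives $\operatorname{Var}_pG\le n$. If $n\le k$, deleting an observation changes $G$ only when its symbol is repeated, and then by one. There are at most $2G$ such observations. Efron–Stein then gives
$$\operatorname{Var}_pG\le2\,\mathbb E_pG\le n^2/k+2\mu,$$
because $G$ is at most the number of colliding pairs. In all cases $\operatorname{Var}_pY_j\le\sigma_j^2+2\mu_j$.

*The test.* If $n\le k$, then $\nu^2/\sigma^2\gtrsim\rho^4(kn^2\wedge n^4\epsilon^2)/k^2$. If $n>k$, then $\nu^2/\sigma^2\gtrsim(\rho^4na/k)\wedge\rho^2a$. Therefore
$$L:=\sum_j\nu_j^2/\sigma_j^2\gtrsim\Lambda_{\rm loc}.$$
Under the null, the test statistic is centered and has variance at most $L$. Under the alternative, it has mean $M\ge L$. Each weight $\nu_j/\sigma_j^2$ is at most $\sqrt L$, so the variance is at most $L+2M\sqrt L$. Chebyshev's inequality bounds the risk by $8/L+8/\sqrt L$. Since the risk is at most $2$, the lemma follows. ∎

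### B.2 Procedure II: proof of Lemma 2

*The split.* Order the servers by nonincreasing $K_j=t_j/a_j$. Let $j^*$ be the first index with $\sum_{j\le j^*}t_j\ge\bar t/2$. The ordering implies
$$\sum_{j<j^*}a_j/\bar a\le\sum_{j<j^*}t_j/\bar t<1/2.$$
If $t_{j^*}\le\bar t/4$, take $A=\{j<j^*\}$. Otherwise (3) and (5) force $a_{j^*}\le\bar a/4$, and we take $A=\{j\le j^*\}$. In both cases (6) holds, with $B$ the complement of $A$.

*The mean of $\langle v,\Delta\rangle$.* One observation of server $j\in A$ contributes $\sigma^2t_j/n_j$ to a coordinate of $Z$. This is at most $\sigma$, because $t_j\le n_j^2\wedge\sigma^{-2}$. Moreover,
$$\operatorname{Var}Z_x\le\sum_{j\in A}\sigma^4t_j^2\Big(\frac{p_x}{n_j}+\frac8{n_j^2\epsilon_j^2}\Big)\le9\sigma^2+\sigma|\Delta_x|.\tag{S.9}$$

We have $\mathbb Ev(x)=g(p_x)$ for a nondecreasing function $g$ that does not depend on $x$. The derivative $g'(p_x)$ is a sum over the observations. Each term is the expected change in $v(x)$ when that observation's indicator of $x$ is switched from $0$ to $1$.

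Suppose $|p_x-1/k|\le\sigma$. With one indicator set to zero, $Z_x$ has mean within $2\sigma$ of $1/k$ and variance at most $10\sigma^2$. It then lies within $7\sigma$ of $1/k$ with probability at least $1/2$, and on this event clipping does not affect the switch. The contributions of all observations sum to one, so $g'(p_x)\ge1/(16\sigma)$.

By monotonicity and (S.8), for $p\in H_\rho$,
$$\mu:=\mathbb E\langle v,\Delta\rangle=\sum_x\Delta_x\big(g(p_x)-g(1/k)\big)\ge\frac1{16}\sum_x\Big(|\Delta_x|\wedge\frac{\Delta_x^2}\sigma\Big)\gtrsim\rho\wedge\frac{\rho^2}{k\sigma}.$$

*The variance of $\langle v,\Delta\rangle$.* Multinomial counts are negatively associated, and so are unions of independent negatively associated families [20]. In particular, nondecreasing functions of disjoint sets of counts and noise variables have nonpositive covariance. Hence $\operatorname{Cov}(v(x),v(y))\le0$ for $x\ne y$.

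If $|\Delta_x|\ge16\sigma$, then $v(x)=\operatorname{sign}\Delta_x$ unless $|Z_x-p_x|>|\Delta_x|/2$. By (S.9), $\operatorname{Var}v(x)\lesssim1\wedge(\sigma/|\Delta_x|)$ for all $x$. Treating positive and negative $\Delta_x$ separately,
$$\operatorname{Var}\langle v,\Delta\rangle\le2\sum_x\Delta_x^2\operatorname{Var}v(x)\lesssim\sigma\mu.$$

*The test.* We may assume that $L$ exceeds a large constant. We have $\sigma^{-2}\asymp\bar t$, and (3) gives
$$\rho^2\bar t/k\gtrsim\sqrt L,\qquad\rho^2\bar a\gtrsim\sqrt L,\qquad\rho^2(\bar a\bar t)^{1/2}/k\gtrsim\sqrt L.$$
Therefore $\mu/\sigma\gtrsim L^{1/4}$ and $\mu\sqrt{\bar a}\gtrsim L^{1/4}$. In particular, $\langle v,\Delta\rangle\ge\mu/2$ except with probability $\lesssim L^{-1/4}$.

Given $v$, the message of $j\in B$ has mean $\langle v,\Delta\rangle$ and variance at most $9/a_j$. The weighted average has the same mean and variance at most $36/\bar a$. This mean is zero under the null. Chebyshev's inequality now bounds both errors by $CL^{-1/4}$. ∎

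### B.3 Procedure III: proof of Lemma 3

Write $Q=Q_{\rm SHR}$, $\beta=|\Delta|^2$ and $\theta_S=\langle\chi_S,\Delta\rangle$. We may assume $L\ge4$, so that $Q\ge1$.

The families $\mathcal S_j$ are nested, and $K_j/4\le|\mathcal S_j|\le K_j$. If $K_j>1$, then $a_j=n_j\ge K_j$, so $Q\ge K_j^3$. Thus $K_j\le Q^{1/3}$ for all $j$.

*The mean.* We have $\mathbb E(V\mid h)=\sum_Sc_S\theta_S^2$ with deterministic $c_S\ge0$. By (5),
$$\sum_Sc_S=\sum_{j\ne l}a_ja_l|\mathcal S_j\cap\mathcal S_l|\ge Q/8.$$
Each $\theta_S$ is a Rademacher sum, so $\mathbb E\theta_S^2=\beta$ and $\mathbb E\theta_S^4\le3\beta^2$. The Paley–Zygmund inequality gives
$$\mathbb P\big(\mathbb E(V\mid h)\ge Q\beta/16\big)\ge1/12.\tag{S.10}$$

*The variance.* Let $C_j=\operatorname{Cov}(Z_j\mid h)$, and let $P_j$ be the coordinate projection onto $\mathcal S_j$. The noise covariance is $8J^22^{r_j}(n_j\epsilon_j)^{-2}P_j$. Hence
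$$C_j\preceq\frac{16J^2}{a_j}P_jMP_j,\qquad M_{SS'}=\mathbb 1\{S=S'\}+\sum_xp_x\chi_S(x)\chi_{S'}(x).$$
Put $\lambda_{j,S}=\sum_{l\ne j}a_l\mathbb 1\{S\in\mathcal S_j\cap\mathcal S_l\}$ and $g_j=(\lambda_{j,S}\theta_S)_S$. The $Z_j$ are independent given $h$, so
$$\operatorname{Var}(V\mid h)=2\sum_{j\ne l}a_j^2a_l^2\operatorname{Tr}(C_jC_l)+4\sum_ja_j^2\,g_j^\top C_jg_j.\tag{S.11}$$

The diagonal entries of $M$ equal $2$. Its other entries have second moment $|p|^2=1/k+\beta$. With $K=K_j\wedge K_l$, this gives
$$\mathbb E\operatorname{Tr}(C_jC_l)\lesssim J^4(K+K^2\beta)/(a_ja_l).$$
The first sum in (S.11) therefore has expectation $\lesssim J^4(Q+\beta Q^{4/3})$.

For the second sum, let $\ell_j=\sum_S\lambda_{j,S}$ and $e_j=\sum_S\lambda_{j,S}^2$. Then
$$\sum_ja_j\ell_j\le Q,\qquad e_j\le Q\wedge\bar a\ell_j,\qquad\ell_j^2\le K_je_j.$$
In particular, $\ell_j\le Q^{2/3}$, and $e_j\le Q^{1/2}\ell_j$ by (3). For fixed $x$, the variables $\chi_S(x)\chi_S(y)$, indexed by $S$ and $y\ne x$, are centered and orthonormal. Thus
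$$\mathbb E\Big(\sum_S\lambda_{j,S}\theta_S\chi_S(x)\Big)^2\le\Delta_x^2\ell_j^2+\beta e_j.$$
Also $\mathbb E|g_j|^2=\beta e_j$ and $\sum_xp_x\Delta_x^2\le\beta/k+\beta^{3/2}$. It follows that
$$\mathbb E\,g_j^\top Mg_j\le3\beta e_j+\beta^{3/2}\ell_j^2.$$
Combining these estimates,
$$\mathbb E\operatorname{Var}(V\mid h)\lesssim J^4\big(Q+\beta Q^{3/2}+\beta^{3/2}Q^{5/3}\big).\tag{S.12}$$

*The test.* Under the null, $\beta=0$. Chebyshev's inequality and a union bound give a type I error $\lesssim J^5/L$.

Under the alternative, $\beta\ge\rho^2/k$, so $Q\beta^2\ge L$. The right side of (S.12) is then $\lesssim J^4L^{-1/4}(Q\beta)^2$. Except with probability $CJ^5L^{-1/4}$, every run has $|V-\mathbb E(V\mid h)|<Q\beta/32$. Except with probability $(11/12)^J$, the event in (S.10) occurs in some run. When both hold, the test rejects. ∎

## C. Proofs of the results in Section 2

We use two properties of (2).

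- For $\lambda\ge1$, $\Lambda_\bullet(\lambda\rho,k)\ge\lambda^2\Lambda_\bullet(\rho,k)$.
- As functions of $k$, $\Lambda_\bullet$ is nonincreasing and $k^2\Lambda_\bullet$ is nondecreasing. Changing $k$ by a constant factor therefore changes $\Lambda_\bullet$ by at most a constant factor.

We also use that applying a fixed Markov kernel independently to each observation preserves privacy and the protocol class.

**Proof of Theorem 1(i).** We have $\Lambda_\bullet(\rho,k)\ge C_\gamma^2$. By Lemma 1, there is $L_0=L_0(\gamma)\ge1$ such that Procedure I has risk at most $\gamma$ whenever $\Lambda_{\rm loc}\ge L_0$. So assume $\Lambda_{\rm loc}<L_0$. Then
$$L=\rho^4Q_\bullet/k^2\ge C_\gamma^2-L_0.$$

It remains to verify (5). Put $y_j=\rho^4a_jt_j/k^2$. If $n_j\ge2$, then $a_jt_j\le b_j$ and $y_j\le(\rho^2a_j)^2$. The $j$th term of $\Lambda_{\rm loc}$ is therefore at least $y_j\wedge\sqrt{y_j}$. The function $y\wedge\sqrt y$ is subadditive, so
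$$\sum_{n_j\ge2}y_j\le L_0^2.$$
If $n_j=1$, then $a_jt_j\le a_j$. By (3) and $\rho^2/k\le2$,
$$\sum_{n_j=1}y_j\le\rho^4\bar a/k^2\le2\sqrt L.$$
Hence $\sum_ja_jt_j/Q_\bullet\le(L_0^2+2\sqrt L)/L$, and (5) holds for large $C_\gamma$. Now apply Lemma 2, or Lemma 3 with $J$ chosen so that $(11/12)^J\le\gamma/2$. ∎

**Proof of Theorem 1(ii).** Identify $\Omega$ with $[2k']$. If $k$ is odd, replace each observation by the symbol $k$ with probability $1/k$. This sends $q_0$ to $p_0$ and retains at least two thirds of every $\ell_1$ distance.

Take $r=c(\rho_\bullet\wedge1)$, with $c\le1/2$ so small that the bound in Theorem 3 is at most $\gamma/2$. We have
$$\|q_{r\xi}-q_0\|_1=\frac r{k'}\sum_x|\xi_x|.$$
If this is below $r\gamma/8$, at least half of the $|\xi_x|$ are below $\gamma/4$. By Markov's inequality, that event has probability at most $\gamma/2$. For $\rho\le r\gamma/12$, it follows that
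$$\mathcal R(H_\rho,T)\ge F(0)+1-\mathbb EF(r\xi)-\gamma/2\ge1-\gamma.\qquad∎$$

**Proof of Theorem 2.** Put $k_*=k(\rho_{\bullet,s})$.

*Upper bound.* We bin the observations, as in [6, 21]. Divide the cube into $M^d$ equal blocks, where $M=\lceil k_*^{1/d}\rceil$. Divide each block into $\lceil s\rceil^d$ equal cells. The total number of cells is $k\asymp k_*$.

Consider a polynomial $P$ of degree less than $\lceil s\rceil$ in each variable. If its integrals over all cells of a block vanish, then $P=0$. In one dimension this holds because $P$ has $\lceil s\rceil$ zeros, and the general case follows by taking tensor products. Equivalence of norms and scaling give
$$\sum_{\text{cells of the block}}\Big|\int_{\rm cell}P\Big|\gtrsim\int_{\rm block}|P|.$$
On each block, $f-1$ is uniformly within $CM^{-s}\le C\rho_{\bullet,s}$ of its Taylor polynomial. The cell probabilities $p$ therefore satisfy
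$$\|p-p_0\|_1\ge c\|f-1\|_1-C\rho_{\bullet,s}.$$
Since $\Lambda_\bullet(\rho_{\bullet,s},k)\asymp1$, Theorem 1(i) applies when $\rho$ is a large multiple of $\rho_{\bullet,s}$.

*Lower bound.* Put $\rho_*=\rho_{\bullet,s}\wedge1$, $M=\lfloor(k_*/2)^{1/d}\rfloor$, $k'=M^d$ and $k=2k'$. Then $k\le k_*$, $k\asymp k_*$ and $M^s\rho_*\le1$.

Fix a nonzero smooth function $\omega$, compactly supported in $(0,1)^d$, with $\int\omega=0$ and $|\omega|\le1$. Let $\omega_x$ be its copy on the $x$th of the $M^d$ blocks, with the same height. Map an observation $(x,z)\in\Omega$ to a draw from the density $k'(1+z\omega_x)$ on that block. This sends $q_\theta$ to $f_\theta=1+\sum_x\theta_x\omega_x$, and
$$\|f_\theta-1\|_1=\|\omega\|_1\,\|q_\theta-q_0\|_1,\qquad\|f_\theta-1\|_{C^s}\lesssim M^s\max_x|\theta_x|.$$
For $r=c\rho_*$ with $c$ small, every $f_{r\xi}$ lies in the Hölder ball, and $\Lambda_\bullet(r,k)\lesssim c^2$. The proof of Theorem 1(ii) now applies. ∎

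**Proof of Corollary 1.** For identical servers,
$$Q_{\rm INT}=Q_{\rm SHR}=m^2\big(n^2k\wedge n^3\epsilon^2\wedge n^4\epsilon^4\big).$$
For $n\ge2$, $\Lambda_\bullet$ is thus a sum of two terms, each a minimum of monomials in $\rho$. Up to constants, $\rho_\bullet$ is the smaller of the two values at which these terms reach one. Solving for those values gives the two brackets. The second bracket acquires a further term $1/(mn)$, which is dominated.

For $n=1$, only the first bracket arises, and it is of order $k/(m\epsilon^2)$. The second bracket is at least $k/(\sqrt m\,\epsilon)\ge1\wedge k/(m\epsilon^2)$. Including it does not change the truncated rate. ∎

**Proof of Corollary 2.** By (3), $Q_{\rm SHR}\le Q_{\rm INT}\le2\sqrt k\,Q_{\rm SHR}$, which gives the first claim. In the example, $Q_{\rm SHR}\asymp n^2k$, $Q_{\rm INT}\asymp n^2k^{3/2}$ and $\Lambda_{\rm loc}\le\rho^4n^2/k$. ∎

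**Proof of Corollary 3.** Substituting $k\asymp\rho^{-d/s}$ in the proof of Corollary 1 gives the formula. Deleting the underlined term amounts to replacing $b$ by the upper bound $kna$ in (2). This changes nothing when $k\le n$.

Suppose that $s\ge d/2$, $\rho\le1$ and $k=k(\rho)>n$. Then $\rho^2n\le\rho^2k\le2$. The modified sum over $j$ is at most $y=\rho^4mna/k$, while
$$\frac{\rho^4Q_\bullet}{k^2}\ge\frac{\rho^4m^2a^2}{k^2}=\frac{y^2}{\rho^4n^2}\ge\frac{y^2}4.$$
So the original $\Lambda_\bullet$ is bounded below by a constant whenever the modified one is at least one. The two rates agree.

Suppose instead that $s<d/2$, and take $m=n$ and $\epsilon=n^{-1/2}$. The full formula has order $n^{-4s/(2s+d)}$. Without the underlined term it has order $n^{-6s/(4s+d)}$, which is polynomially smaller. ∎
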